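# Dilaton Cosmology with a Minimal Length: Exact Solutions and the Lifetime of the Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

A flat dilaton cosmology whose minisuperspace variables obey the Generalized Uncertainty Principle (GUP) is studied with no expansion in the deformation parameters. For the exponential potential that was previously treated by approximation, the classical equations and the Wheeler–DeWitt equation are solved exactly for every isotropic deformation. For Kempf's algebra with $\beta'>\beta>0$, we prove that any potential bounded below by that exponential leads to a big rip. If $V\ge V_*>0$ and $\beta\le\beta'\le9\beta$, the affine length of null geodesics is at most $\pi/(4V_*\sqrt{\beta+\beta'})$, with equality only for a deformed de Sitter universe. The fate of the universe is also determined for exponential potentials of every slope. In the exactly solved quantum model, neither the big bang nor the rip is removed.

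PACS numbers: 04.60.-m, 04.60.Kz, 98.80.Qc

## 1 Introduction

The early universe is one of the few systems in which quantum gravity may leave visible traces, and the models suggested by string theory have long been used to explore this possibility. At low energies they contain, besides the metric, a scalar dilaton field [1]. Their classical solutions are usually singular, and it is natural to ask whether a new short distance structure can change this.

Many approaches to quantum gravity suggest a smallest resolvable length [2]. It can be built into quantum mechanics by deforming the Heisenberg algebra, which leads to the Generalized Uncertainty Principle (GUP) [3]. In one dimension, let $[x,p]=ik(p)$, with $\hbar=1$ and $k$ even and positive on $|p|<R$. For wave functions vanishing at the ends of this interval, the minimal position uncertainty is [4]

$$
\Delta x_{\min}=\frac{\pi}{2L},\qquad L=\int_0^R\frac{dp}{k(p)}. \tag{1}
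$$

In more dimensions the usual choice is Kempf's algebra [5],

$$
[x_i,p_j]=i\left[(1+\beta p^2)\delta_{ij}+\beta' p_ip_j\right],\qquad [p_i,p_j]=0, \tag{2}
$$

in which the Jacobi identity forces the coordinates to be noncommutative.

Such relations have often been imposed on minisuperspace variables [6]. Vakili [7] applied (2), with $\beta'=2\beta$, to a dilaton model with an exponential potential. He obtained approximate classical and quantum solutions, and the latter suggested a nonsingular origin of the universe. Majumder [8] treated the same model with the algebra of Ali, Das and Vagenas [9], again approximately. Perturbative studies of related models found an enhanced de Sitter expansion [10], and phantom behavior appears when only the scalar sector is deformed [11]. Exact results are available for separable models with one-dimensional algebras [12], for the potential-free Bianchi I model [13], and for a massless scalar field in connection variables [14]. To our knowledge, the dilaton model has not been solved with the full noncommutative algebra, and its global behavior for general potentials has not been determined.

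In this paper we address both questions. We first solve the model of [7] exactly, for every isotropic algebra. We then turn to general potentials, where no explicit solution is available, and prove a singularity theorem and a sharp bound on the lifetime of the universe. Inflating spacetimes are known to be incomplete to the past [15]. Here they are incomplete to the future as well. We also find the critical slopes at which this effect disappears for exponential potentials. Finally, we quantize the exactly solved model and compare the results with the earlier ones.

## 2 The model

We use the Einstein frame metric and Lagrangian of [7],

$$
ds_4^2=-\frac{N^2}{a^2}dt^2+a^2\delta_{ij}dx^idx^j,\qquad
{\cal L}=\frac{1}{2N}\left(-a^2\dot a^2+a^4\dot\phi^2\right)-Na^2V(\phi), \tag{3}
$$

with a smooth positive potential. The kinetic term is flat in the variables $x=\frac12a^2\cosh2\phi$ and $y=\frac12a^2\sinh2\phi$ [16]. With $u=(x-y)/\sqrt2$ and $v=(x+y)/\sqrt2$, the Hamiltonian constraint becomes

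$$
{\cal H}=-p_up_v+U(u,v)=0,\qquad U=a^2V(\phi),\qquad a^4=8uv,\qquad e^{4\phi}=\frac vu. \tag{4}
$$

Note that $U$ is homogeneous of degree one, whatever the potential.

We take $N=1$, so that the cosmic time is given by $d\tau=dt/a$. Since $dt=a\,d\tau$, the coordinate $t$ is an affine parameter on null geodesics. The *lifetime* $\Delta t$ of a solution is the length of its maximal interval of existence in the region $u,v>0$. A finite lifetime means that null geodesics are incomplete in both directions. By a *big rip* [17] we mean that $a\to\infty$ at a finite cosmic time. The Hubble rate $H$ is then unbounded, and so is the Kretschmann scalar, which is at least $12H^4$.

Let $r=(p_x^2+p_y^2)^{1/2}$ and $n_i=p_i/r$. The isotropic deformations of the Poisson algebra have commuting momenta and

$$
\{x_i,p_j\}=f(\delta_{ij}-n_in_j)+k\,n_in_j,\qquad
\{x_i,x_j\}=\left(\frac kf\frac{df}{dr}+\frac{f-k}{r}\right)(n_ix_j-n_jx_i). \tag{5}
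$$

Here $f(r)$ and $k(r)$ are smooth and positive on $[0,R)$, with $f(0)=k(0)=1$. Kempf's algebra has $f=1+\beta r^2$ and $k=1+(\beta+\beta')r^2$. The mixed bracket of [8, 9] has $f=1-lr+l^2r^2$ and $k=1-2lr+4l^2r^2$.

Canonical coordinates for such algebras are discussed in [18]. We need a choice in which $x$ and $y$ are rescaled by a common factor, as in the representation of [3] for $\beta'=0$ and that of [19] for $\beta=0$. Define

$$
\rho=r\exp\int_0^r\left(\frac fk-1\right)\frac{dr}{r},\qquad w=\frac r\rho,\qquad \Omega=\frac fw,\qquad P_i=\frac{p_i}{w},\qquad Q_i=\frac{x_i}{\Omega}. \tag{6}
$$

Then $|P|=\rho$ and $d\rho/dr=\Omega/k$. The radial and tangential eigenvalues of $\partial P/\partial p$ are $\Omega/k$ and $\Omega/f$, so $\{x_i,P_j\}=\Omega\,\delta_{ij}$. Also, the coefficient in the second bracket of (5) equals $d\Omega/d\rho$, which gives $\{Q_i,Q_j\}=0$. Hence $(Q,P)$ are canonical.

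Because $U$ is homogeneous, the factor $\Omega$ can be taken out of the constraint:

$$
{\cal H}=\Omega\left[-hP_uP_v+U(Q)\right],\qquad h=\frac{w^2}{\Omega},\qquad U(Q)=2AV(\phi), \tag{7}
$$

where

$$
A=\sqrt{2Q_uQ_v},\qquad a^2=2\Omega A,\qquad e^{4\phi}=Q_v/Q_u .
$$

Thus, after a change of lapse, the GUP only modifies the kinetic term. Let us write

$$
\xi=-P_u=\rho\cos\vartheta,\qquad \eta=-P_v=\rho\sin\vartheta,\qquad W=h\rho^2=\frac{r^2}{\Omega},\qquad m=\frac{d\ln W}{d\ln\rho}.
$$

With a prime on a dynamical variable denoting $d/ds$, where $ds=\Omega\,dt$, the equations of motion and the constraint are

$$
Q_u'=h\eta\left[1+(m-2)\cos^2\vartheta\right],\qquad Q_v'=h\xi\left[1+(m-2)\sin^2\vartheta\right], \tag{8}
$$

$$
\xi'=\frac{\partial U}{\partial Q_u},\qquad \eta'=\frac{\partial U}{\partial Q_v},\qquad h\xi\eta=U(Q). \tag{9}
$$

The constraint shows that $\xi$ and $\eta$ have a common sign, which never changes. Time reversal flips this sign, so it is enough to study the *forward* solutions, with $\xi,\eta>0$.

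For Kempf's algebra with $\beta>0$ and $\beta'\geq0$, we put

$$
b=\beta+\beta',\qquad \kappa=\frac{\beta'}{b},\qquad \mu=\frac{\beta'}{\beta},\qquad z=\frac{\beta r^2}{1+\beta r^2}.
$$

Equation (6) then gives

$$
w=(1+br^2)^{\kappa/2},\qquad \frac{d\ln r}{d\ln\rho}=\frac kf=1+\mu z,\qquad m=2+(3\mu-2)z-2\mu z^2. \tag{10}
$$

The function $m$ is concave in $z$, and runs from $2$ at $r=0$ to $\mu$ at $r=\infty$. The momentum $P$ ranges over the whole plane. We shall use the elementary bounds

$$
m\ge\min(2,\mu),\qquad 1\le w^2\le(1+\mu)f,\qquad \Omega\ge\frac1{1+\mu},\qquad \beta W\le w. \tag{11}
$$

## 3 Classical cosmology

### 3.1 Exact solutions

Let us begin with the potential of [7, 8], $V=\frac12V_0e^{-2\phi}$, and arbitrary $f$ and $k$. Here $U=Fu$ with $F=\sqrt2V_0$, so (9) gives $\xi'=F$ and $\eta'=0$. Introduce

$$
G(r)=\int_0^r\frac{rw}{k}\,dr,\qquad\text{so that}\qquad \frac{dG}{d\rho}=h\rho. \tag{12}
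$$

Since $\rho'=F\xi/\rho$, the second equation of (8) can be written as $FQ_v'=(G+h\eta^2)'$. The constraint determines $Q_u$. The general forward solution is therefore

$$
Fu=w^2\xi\eta,\qquad Fv=w^2\eta^2+\Omega\,(G+B),\qquad Ft=\int_0^\xi\frac{d\xi}{\Omega}. \tag{13}
$$

Here $\eta>0$ and $B$ are constants, and all functions are evaluated at $\rho=(\xi^2+\eta^2)^{1/2}$. For Kempf's algebra $G=(w-1)/\beta'$, so $u$ and $v$ are elementary functions of $r$. For $\beta'=0$ one has $G=(\ln f)/(2\beta)$.

Constant noncommutativity can be included at the same time. Subtracting $\theta\,\Omega\int_0^\xi\Omega^{-2}d\xi$ from $v$ adds the constant $\theta$ to $\{x,y\}$ and does not change ${\cal H}$. The same subtraction in (13) therefore solves the combined problem. This covers in one formula the commutative, noncommutative and GUP cases, which are treated separately in [7]. We set $\theta=0$ from now on.

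We should point out that for $\beta'=2\beta$ the brackets give $\dot p_x=-V_0[1+\beta(p_x-p_y)^2+2\beta p_x^2]$. The last term is absent from the corresponding equation in [7], so the approximate solutions found there are not expansions of (13).

The solution (13) is smooth at $\xi=0$, where $u$ vanishes. Hence *for every isotropic deformation, every forward solution reaches $a=0$ at a finite affine time in the past*. If $v>0$ at $\xi=0$, then $a^4\propto t$ and $a\propto\tau^{1/3}$ near this point, as in the undeformed big bang.

For $B\ge0$, the variable $v$ stays positive and the lifetime is

$$
T(\eta)=\frac1F\int_{r_0}^R\frac{dr}{k\cos\vartheta},\qquad \rho(r_0)=\eta. \tag{14}
$$

The singularity of the integrand at $r_0$ is integrable, and $\cos\vartheta$ increases with $r$. So $T$ is finite exactly when the integral $L$ in (1) is finite, that is, when the radial part of the algebra has a minimal length.

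For Kempf's algebra with $\beta,\beta'>0$, the final stage has $r\simeq1/[Fb(t_*-t)]$, $u\propto r^{1+\kappa}$ and $v\propto r^2$. In cosmic time this gives

$$
a\propto(\tau_*-\tau)^{-(3+\kappa)/(7+\kappa)}. \tag{15}
$$

For $\beta'=2\beta$ the exponent is $-11/23$. The eternal expansion $a\propto\tau^3$ of the undeformed model is thus replaced by a big rip.

If $\beta'<\beta$, there is another possibility. For large $\eta$ we have $m<1$ at $\xi=0$, and (8) shows that $Q_v$ initially decreases. Choosing $B$ so that $Q_v$ starts small and positive, we obtain a universe which recollapses to $a=0$.

### 3.2 General potentials

For the rest of this section we use Kempf's algebra with $\beta>0$ and $\mu\ge1$. We first show that, for any positive potential, the recollapse just described cannot occur.

Since $m\ge1$, equations (8) give

$$
Q_u'\ge h\rho\sin^3\vartheta>0,\qquad Q_v'\ge h\rho\cos^3\vartheta>0,\qquad Q_u'+Q_v'\ge\frac{W}{\sqrt2\,\rho}. \tag{16}
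$$

Suppose that $A$ stays bounded toward the future end of a forward solution. Then $Q_u$ and $Q_v$ tend to finite positive limits. Hence $U$ is bounded away from zero and its gradient is bounded. The constraint gives $W\ge2U$, so $\rho$ is bounded away from zero. The ratio $W/\rho$ is nondecreasing in $\rho$ because $m\ge1$, and (16) then shows that the remaining interval of $s$ is finite.

By (9), $P$ stays bounded on this interval. The solution thus remains in a compact part of the phase space and can be continued, which is a contradiction. Using the lower bound on $\Omega$ in (11), we conclude that

$$
A\to\infty\quad\text{and}\quad a\to\infty\quad\text{at the future end of every forward solution.} \tag{17}
$$

In particular, if this end is reached at finite $t$, it is also reached at finite $\tau$ and is a big rip.

Now let $\mu>1$, and assume that

$$
V(\phi)\ge V_*e^{-\lambda\phi},\qquad V_*>0,\qquad 0\le\lambda\le2. \tag{18}
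$$

Negative $\lambda$ is covered by the symmetry $y\to-y$. No condition is placed on the derivatives of $V$. Define

$$
\nu=\frac12+\frac\lambda4,\qquad c=\min(1,\mu-1),\qquad Y=2\sqrt2\,\beta V_*\,Q_u^{\nu}Q_v^{1-\nu}.
$$

The constraint and (18) imply $\beta W\sin\vartheta\cos\vartheta\ge Y$. By (11), both square brackets in (8) are at least $c$. The weighted inequality of arithmetic and geometric means, together with $\frac12\le\nu\le1$, then yields

$$
\frac{Y'}{2\sqrt2\,\beta V_*}\ge(Q_u')^{\nu}(Q_v')^{1-\nu}\ge c\,h\rho\,(\sin\vartheta\cos\vartheta)^\nu\ge c\,h\rho\left(\frac{Y}{\beta W}\right)^{\nu}. \tag{19}
$$

To pass to the time $t$ we multiply by $\Omega$. Using $\Omega h\rho=wr$, $W=r^2w/f$ and (11), we have

$$
\frac{wr}{(\beta W)^{\nu}}=\frac{w^{1-\nu}f^{1/2}}{\sqrt\beta}\left(\frac f{\beta r^2}\right)^{\nu-1/2}\ge\frac{w^{2-\nu}}{\sqrt{\beta(1+\mu)}} .
$$

Moreover, $w\ge1$ and $w\ge\beta W\ge Y$. Therefore

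$$
\dot Y\ge2\sqrt2\,c\,V_*\sqrt{\frac{\beta}{1+\mu}}\;\max\left(Y^\nu,Y^2\right). \tag{20}
$$

The reciprocal of the right hand side is integrable at infinity. If $\nu<1$, it is integrable at zero as well. We have thus proved the following singularity theorem.

*If $\beta'>\beta>0$ and (18) holds, every forward solution ends in a big rip at finite affine time. If $\lambda<2$, then for all initial data*

$$
\Delta t\le\frac{6-\lambda}{2-\lambda}\;\frac{\sqrt{1+\mu}}{2\sqrt2\,c\,V_*\sqrt\beta}. \tag{21}
$$

The recollapsing solutions of Section 3.1 show that the first statement is false for every $\beta'<\beta$.

Ordinary matter can be added when $\mu\le2$, which includes the algebra of [7]. Replace $V$ by $V+M(a)$, where $M\ge0$ is smooth and $dM/da\le0$, the latter being the null energy condition. The right hand sides of (8) acquire the terms $\Lambda\xi$ and $\Lambda\eta$, with

$$
\Lambda=-\frac{aA}{\rho^2}\frac{dM}{da}\frac{d\ln\Omega}{d\ln\rho},\qquad \frac{d\ln\Omega}{d\ln\rho}=z(2-\mu+2\mu z)\ge0 .
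$$

Thus $\Lambda\ge0$, and the right hand side of the constraint also increases. The extra terms in $\xi'$ and $\eta'$ are $(2M+a\,dM/da)\,\partial A/\partial Q_{u,v}$. In the proof of (17) these are bounded above, which is enough because $\xi,\eta>0$. Hence (17), (21) and the bound derived next remain valid with such matter.

### 3.3 The longest-lived universe

When the potential is bounded below by a constant, the optimal bound can be found. Assume that $V\ge V_*>0$ and $1\le\mu\le9$, and put $\epsilon=\sin2\vartheta$. The constraint reads

$$
\epsilon W=4AV\ge4AV_*. \tag{22}
$$

The inequality of the means gives $A'=(Q_u'Q_v+Q_uQ_v')/A\ge(2Q_u'Q_v')^{1/2}$. From (8),

$$
2Q_u'Q_v'=\tfrac14h^2\rho^2\epsilon\left[4(m-1)+(m-2)^2\epsilon^2\right].
$$

Since $\Omega^2h^2\rho^2=w^2\Omega W$, we obtain

$$
\dot A^2\ge AV_*\,E(r,\epsilon),\qquad E(r,\epsilon)=w^2\Omega\left[4(m-1)+(m-2)^2\epsilon^2\right]. \tag{23}
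$$

The function $W$ increases from zero, so we may define $\bar r(t)$ by $W(\bar r)=4AV_*$. By (22), $\bar r\le r$ and $\epsilon\ge W(\bar r)/W(r)$. We claim that

$$
E(r,\epsilon)\ge E\!\left(r,\frac{W(\bar r)}{W(r)}\right)\ge E(\bar r,1), \tag{24}
$$

where the second inequality is strict for $r>\bar r$. The first inequality is immediate from (23).

For the second, fix $\bar r$ and apply $D=\rho\,d/d\rho$ along the curve $\epsilon=W(\bar r)/W(r)$, on which $D\epsilon=-m\epsilon$. From (10),

$$
\gamma\equiv D\ln(w^2\Omega)=(\mu+2)z+2\mu z^2,\qquad Dm=2z(1-z)(1+\mu z)(3\mu-2-4\mu z).
$$

Differentiation of (23) gives

$$
DE=w^2\Omega\left[4(1-\epsilon^2)I_1+\epsilon^2mI_2\right], \tag{25}
$$

where

$$
I_1=\gamma(m-1)+Dm=z\left[-2+\mu(7-12z+4z^2)+\mu^2z(9-10z+4z^2)\right],
$$

$$
I_2=\gamma m+2Dm-2(m-2)^2=z\left[14\mu-4-4(\mu+1)z-\mu^2(3z-4z^3)\right].
$$

For $0<z<1$ we have $9-10z+4z^2>0$ and $3z-4z^3\le1$. Using $\mu^2\ge\mu$ in the first expression, we find

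$$
\frac{I_1}z\ge2(\mu-1)+\mu(1-z)(5+2z-4z^2)>0,\qquad \frac{I_2}z\ge1+(\mu-1)(9-\mu)>0 .
$$

So $DE>0$, and (24) follows.

Let a bar denote evaluation at $\bar r$. Since $E(\bar r,1)=\bar m^2\bar w^2\bar\Omega$ and $4AV_*=\bar r^2/\bar\Omega$, equations (23) and (24) give $\dot A\ge\frac12\bar m\bar w\bar r$. On the other hand, $dW/dr=mwr/k$. Differentiating the definition of $\bar r$, we arrive at

$$
\frac{d\bar r}{dt}\ge2V_*(1+b\bar r^2). \tag{26}
$$

As $\bar r$ lies in $(0,\infty)$, this bounds the lifetime by $\pi/(4V_*\sqrt b)$.

If that value is attained, all the above inequalities are equalities at all times. Then $V=V_*$ along the solution, $r=\bar r$ and $\epsilon=1$, so $Q_u'=Q_v'$. Equality in the inequality of the means now forces $Q_u=Q_v$, that is, $\phi=0$.

Conversely, suppose that $V(0)=V_*$. Then $dV/d\phi$ vanishes at $\phi=0$, and (8) and (9) have a solution with $Q_u=Q_v$, $\xi=\eta$ and $\dot r=2V_*k$. It has $a^2=r^2/(2V_*)$, or

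$$
a(t)=\frac{\tan(2V_*\sqrt b\,t)}{\sqrt{2V_*b}},\qquad \phi=0. \tag{27}
$$

As $b\to0$ this becomes the de Sitter solution $a=\sqrt{2V_*}\,t$. We conclude as follows.

*If $0<\beta\le\beta'\le9\beta$ and $V\ge V_*>0$, every solution satisfies*

$$
\Delta t\le\frac{\pi}{4V_*\sqrt{\beta+\beta'}}. \tag{28}
$$

*Up to translation and reversal of time, equality holds only for the deformed de Sitter universe (27).*

By (1), the square root in (28) is the minimal length of the radial algebra.

### 3.4 Exponential potentials of arbitrary slope

To see how fast the potential must decay for the rip to disappear, take $V=V_*e^{-\lambda\phi}$ and $\mu>1$. The range $0\le\lambda\le2$ was settled in Section 3.2, so let $\lambda>2$, that is, $\nu>1$. Now $U\propto Q_u^\nu Q_v^{1-\nu}$.

Put $X_u=\xi Q_u$, $X_v=\eta Q_v$ and $d\sigma=U\,ds$. Equations (8) and (9) imply

$$
\frac{dX_u}{d\sigma}=1+\nu+(m-2)\cos^2\vartheta,\qquad \frac{dX_v}{d\sigma}=2-\nu+(m-2)\sin^2\vartheta, \tag{29}
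$$

$$
\frac{d\ln\xi}{d\sigma}=\frac{\nu}{X_u},\qquad \frac{d\ln\eta}{d\sigma}=-\frac{\nu-1}{X_v},\qquad \frac{dt}{d\sigma}=\frac1{w^2\xi\eta},\qquad a^4=\frac{8\Omega^2X_uX_v}{\xi\eta}. \tag{30}
$$

Both derivatives in (29) are bounded. The variables $X_u$ and $\xi$ increase, while $\eta$ decreases. There are two cases.

Suppose first that $\sigma$ stays bounded to the future. Then $X_u$, $P$, $\Omega$ and $Q_u=X_u/\xi$ are bounded, and so is $Q_v'$. By (17), $Q_v\to\infty$, which requires $s\to\infty$ and hence $t\to\infty$. Since $a^4=O(t)$, we also have $\tau\to\infty$.

In this case $U\to0$, and the constraint gives $\eta\to0$ and $\vartheta\to0$. The second equation of (30) then forces the limit of the positive quantity $X_v$ to be zero. As $dX_v/d\sigma\to2-\nu$, this case can occur only for $\nu\ge2$.

Suppose next that $\sigma\to\infty$. Since $X_u=O(\sigma)$, the momentum $\xi$ grows at least as a positive power of $\sigma$. Both $\sin^2\vartheta$ and $m-\mu$ are $O(\xi^{-2})$, so for some $0<\delta<1$,

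$$
X_u=(\nu+\mu-1)\sigma+O(\sigma^{1-\delta}),\qquad X_v=(2-\nu)\sigma+O(\sigma^{1-\delta}).
$$

Positivity of $X_v$ requires $\nu\le2$. For $\nu<2$, integration of (30) gives, up to positive constant factors,

$$
\xi\sim\sigma^{n_1},\qquad \eta\sim\sigma^{-n_2},\qquad n_1=\frac{\nu}{\nu+\mu-1},\qquad n_2=\frac{\nu-1}{2-\nu}.
$$

From (10) we have $w\sim\xi^{\mu}$ and $\Omega\sim\xi^{\mu+2}$. Therefore

$$
\frac{dt}{d\sigma}\sim\sigma^{-(2\mu+1)n_1+n_2},\qquad \frac{d\tau}{d\sigma}\sim\sigma^{-[(10\mu+7)n_1-3n_2+2]/4}. \tag{31}
$$

For $\nu=2$, $\eta$ decays faster than any power of $\sigma$, and both $t$ and $\tau$ diverge.

Collecting the cases, we see that $t$ and $\tau$, respectively, remain finite exactly when

$$
(2\mu+1)\nu^2-(4\mu+1)\nu+\mu-1<0,\qquad (10\mu+8)\nu^2-(19\mu+14)\nu+\mu-1<0 .
$$

Each quadratic is negative at $\nu=1$ and positive for $\nu\ge2$. In terms of $\lambda=4\nu-2$, their larger roots are

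$$
\lambda_1=\frac{4\mu+2\sqrt{8\mu^2+12\mu+5}}{2\mu+1},\qquad \lambda_2=\frac{9\mu+6+\sqrt{321\mu^2+540\mu+228}}{5\mu+4}. \tag{32}
$$

At $\lambda_1$ we have $(2\mu+1)n_1=n_2+1$, which implies $(10\mu+7)n_1>3n_2+2$. Hence $\lambda_1<\lambda_2$, and we obtain a complete classification.

*Let $\beta'>\beta>0$ and $V=V_*e^{-\lambda\phi}$. The fate of a forward solution does not depend on its initial data:*

- *For $|\lambda|<\lambda_1$, it ends in a big rip and is future null incomplete.*
- *For $\lambda_1\le|\lambda|<\lambda_2$, it ends in a big rip but is future null complete.*
- *For $|\lambda|\ge\lambda_2$, it is future null complete and lasts for an infinite cosmic time.*

Rips that are not reached by light rays are familiar from phantom cosmology [20]. For $\beta'=2\beta$ the critical slopes are

$$
\lambda_1=\frac{8+2\sqrt{61}}5\approx4.72,\qquad \lambda_2=\frac{12+18\sqrt2}7\approx5.35 .
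$$

The undeformed power law solution $a\propto\tau^{12/\lambda^2}$ [21] accelerates only for $|\lambda|<2\sqrt3\approx3.46$. So the GUP produces a rip even for potentials that would otherwise give a decelerating universe.

## 4 Quantization of the model

### 4.1 Exact wave functions

We return to the potential $V=\frac12V_0e^{-2\phi}$, with arbitrary $f$ and $k$. As in [7], the quantum model is defined without restricting to $u,v>0$.

The representation used in [7] makes $x$ commute with $p_y$, and so omits the off-diagonal part of (2). The full algebra is realized exactly by

$$
x_i=i\Omega\frac{\partial}{\partial P_i},\qquad p_i=wP_i, \tag{33}
$$

and these operators are symmetric for the measure $d^2P/\Omega$. The Wheeler–DeWitt equation is then of first order,

$$
\left(-iF\Omega\frac{\partial}{\partial\xi}-w^2\xi\eta\right)\Psi=0. \tag{34}
$$

By (12), $\partial G/\partial\xi=h\xi$. Hence the general solution is

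$$
\Psi=\chi(\eta)\,e^{iS},\qquad S=\frac{\eta\,G}{F}, \tag{35}
$$

with $\chi$ arbitrary. For $\beta'=2\beta$ it takes the explicit form

$$
\Psi=\chi\!\left(-\frac{p_v}{(1+3\beta p^2)^{1/3}}\right)\exp\left[-\frac{ip_v}{2\beta F}\left(1-\frac1{(1+3\beta p^2)^{1/3}}\right)\right]. \tag{36}
$$

In the undeformed limit $G=\rho^2/2$. The choice $\chi=\exp[i(\nu_0\eta-\eta^3/3)/F]$ then gives the Fourier transform of the product of Airy functions found in [7], with separation constant $\nu_0$.

### 4.2 Fate of the singularities

Use the function $t(\xi,\eta)$ of (13) as a coordinate. It ranges over $|t|<T(|\eta|)$, with $T$ given by (14). The measure becomes $F\,dt\,d\eta$, and

$$
e^{-iS}\,{\cal H}\,e^{iS}=-i\frac{\partial}{\partial t}. \tag{37}
$$

Let ${\cal H}$ be defined on smooth functions with compact support away from $P=0$. The solutions of ${\cal H}^\dagger\Psi=\pm i\Psi$ have the form $\chi(\eta)e^{iS\mp t}$. If $T$ is infinite, none of them is square integrable unless it vanishes. If $T$ is finite, the square integrable ones form an infinite-dimensional space.

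Hence *${\cal H}$ is essentially self-adjoint if $L=\infty$, and has infinite deficiency indices if $L<\infty$*. The finite classical lifetime thus reappears as the need for a boundary condition at the edge of momentum space.

To follow the volume, take Kempf's algebra with $\beta>0$ and use $\xi$ as a clock. The norm $\int|\Psi|^2d\eta$ is conserved by (35). We consider normalized packets with $\chi$ smooth and compactly supported in $\eta>0$.

On the constraint surface $FQ_u=h\xi\eta$, while $Q_v=-i\partial_\eta$. Symmetric ordering of $a^4=8\Omega^2Q_uQ_v$ gives

$$
\widehat{a^4}=-i\left(J\partial_\eta+\tfrac12J_\eta\right),\qquad J=\frac{8\Omega w^2\xi\eta}{F}, \tag{38}
$$

where a subscript $\eta$ denotes a derivative. Since $FS_\eta=G+h\eta^2$, we find

$$
\widehat{a^4}\,\Psi=e^{iS}\left[\frac{J(G+h\eta^2)}{F}\chi-iJ\chi_\eta-\frac i2J_\eta\chi\right]. \tag{39}
$$

Every term contains a factor $\xi$, so $\|\widehat{a^4}\Psi\|=O(\xi)$ as $\xi\to0$. Both the mean value and the dispersion of $a^4$ therefore vanish at the big bang.

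For the late time behavior, (39) gives

$$
\langle a^4\rangle=\int J\left[\frac{G+h\eta^2}{F}|\chi|^2+{\rm Im}(\chi^*\chi_\eta)\right]d\eta. \tag{40}
$$

Fix a compact interval of $\eta>0$ containing the support of $\chi$. There, $\partial_\eta\ln J=1/\eta+\gamma\eta/\rho^2$ is bounded uniformly in $\xi$, so $\max J\le C\min J$ for a constant $C$. It follows that

$$
\langle a^4\rangle\ge(\min J)\left(F^{-1}\min G-C\|\chi_\eta\|\right)\to\infty\qquad\text{as }\xi\to\infty,
$$

because $J$ and $G$ both diverge. Meanwhile the affine time $t(\xi,\eta)$ stays uniformly bounded, since $\Omega\ge\max\{(1+\mu)^{-1},\beta\xi^2\}$.

Thus, *with this clock and ordering, every such packet has sharply vanishing volume at $\xi=0$, and its mean $a^4$ diverges within a bounded affine time*.

## 5 Conclusions and comparison of the results

We have studied dilaton cosmology under the GUP without expanding in the deformation parameters. The main tool was the homogeneity of the potential term, which turns the noncommutative model into a canonical one with a modified kinetic energy.

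For the potential of [7, 8], the approximate solutions are replaced by the exact expressions (13) and (35), valid for every isotropic algebra. They change the physical picture. The classical universe always reaches $a=0$, and the exact wave packets of Section 4.2 do not support the nonsingular origin suggested by the approximate wave function.

In the commutative and constant-$\theta$ models the expansion continues forever. With Kempf's algebra and $\beta'>\beta>0$, it ends in a big rip for that potential and for every larger one. For potentials bounded below by a positive constant and $\beta\le\beta'\le9\beta$, the lifetime obeys the sharp bound (28). For exponential potentials, the two slopes (32) decide the fate of all forward solutions.

These conclusions concern the deformation imposed on the variables $x$ and $y$, as in [7]. Their momenta grow with the size of the universe, which is why a short distance modification comes to dominate at late times. Deformations of other variables, or with volume dependent parameters [14], can behave differently. We have not determined the optimal constant for $\beta'>9\beta$, whether a lifetime bound holds for general potentials when $\beta'<\beta$, or the quantum theory for general potentials.
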